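\documentclass{amsart}

\usepackage{amssymb,amsmath,esint}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ddiv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ma}{\mathbf{a}}
\newcommand{\mb}{\mathbf{b}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\ww}{W^{1,p(\cdot)}}
\newcommand{\wwz}{W_0^{1,p(\cdot)}}
\newcommand{\data}{\mathsf{data}}

\begin{document}

\title[Double obstacle problems with measure data]{A short proof of the gradient
estimate for elliptic double obstacle problems with measure data}
\author{Claude}
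\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the global Calder\'on--Zygmund estimate of Byun, Cho and
Park for double obstacle problems with variable exponent growth and measure data,
in a slightly stronger form. A single compactness argument freezes the exponent,
the coefficients and the boundary, and no higher integrability theory is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the problem
\begin{equation}\label{problem}
-\ddiv\ma(Du,x)=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
under the constraint $\psi_1\le u\le\psi_2$. Throughout, $\Omega\subset\R^n$, $n\ge2$,
is a bounded domain and $\mu$ is a finite signed Radon measure on $\Omega$. The
obstacles $\psi_1,\psi_2\in\ww(\Omega)$ obey
\begin{equation}\label{obstacles}
\left\{\begin{aligned}
&\psi_1\le\psi_2\ \text{ in }\Omega,\qquad \psi_1\le0\le\psi_2\ \text{ on }\partial\Omega,\\
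&\Psi_l:=\ddiv\ma(D\psi_l,\cdot)\in L^1(\Omega)\quad(l=1,2).
\end{aligned}\right.
\end{equation}
Byun, Cho and Park \cite{BCP} bounded $Du$ in $L^q(\Omega)$, for every $0<q<\infty$, by
means of the fractional maximal functions of $\mu$, $\Psi_1$ and $\Psi_2$. These are given by
\[
\M_1(\nu)(x):=\sup_{r>0}\frac{r\,|\nu|(B_r(x))}{|B_r(x)|},
\]
where measures and functions on $\Omega$ are extended by zero and a function $f$ is
identified with $f\,dx$. Our purpose is to prove their theorem by a shorter route.

The exponent $p(\cdot)$ is continuous, with
\begin{equation}\label{p-range}
2-\frac1n<p^-\le p(\cdot)\le p^+<\infty .
\end{equation}
The field $\ma:\R^n\times\R^n\to\R^n$ is differentiable in the first variable and
measurable in the second. For constants $\Lambda_1,\Lambda_2>0$, almost every $x$, and all
$\xi\ne0$ and $\zeta$ in $\R^n$, it satisfies
\begin{equation}\label{growth}
\left\{\begin{aligned}
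&|\ma(\xi,x)|+|\xi||D_\xi\ma(\xi,x)|\le\Lambda_1|\xi|^{p(x)-1},\\
&D_\xi\ma(\xi,x)\zeta\cdot\zeta\ge\Lambda_2|\xi|^{p(x)-2}|\zeta|^2 .
\end{aligned}\right.
\end{equation}
We abbreviate $\data=(n,\Lambda_1,\Lambda_2,p^-,p^+)$ and put
\[
\mathcal A:=\{\varphi\in\wwz(\Omega):\psi_1\le\varphi\le\psi_2\text{ a.e. in }\Omega\}.
\]
The notion of solution goes back to Scheven \cite{Sch}.

\begin{definition}\label{def-sol}
A function $u\in W_0^{1,1}(\Omega)$ is a \emph{limit of approximating solutions} if there
are $\mu_i\in L^1(\Omega)\cap W^{-1,p'(\cdot)}(\Omega)$ and $u_i\in\mathcal A$ such that
$u_i\to u$ in $W^{1,1}(\Omega)$, $\mu_i\overset{*}{\rightharpoonup}\mu$,
\begin{equation}\label{mu-i}
\limsup_{i\to\infty}|\mu_i|(U)\le|\mu|(\overline U)\quad\text{for all open }U\subset\R^n,
\end{equation}
and
\begin{equation}\label{vi}
\int_\Omega\ma(Du_i,x)\cdot(D\varphi-Du_i)\,dx\ge\int_\Omega\mu_i(\varphi-u_i)\,dx
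\quad\text{for all }\varphi\in\mathcal A .
\end{equation}
\end{definition}

\begin{remark}\label{rem-sol}
This includes every solution considered in \cite[Theorem 1.5]{BCP}. There the $u_i$ take
the boundary values of a function $g\in\mathcal A$, and so belong to $\mathcal A$ (see
\cite[Remark 1.2(i) and Sections 3, 5]{BCP}). They converge in $W^{1,r(\cdot)}(\Omega)$
whenever $r(\cdot)<\min\{\frac{n(p(\cdot)-1)}{n-1},p(\cdot)\}$, and \eqref{p-range} permits
$r\equiv1$.
\end{remark}

The regularity assumptions are those of \cite{BCP}. To state them, let
\[
\ma^\circ(\xi,x):=\frac{\ma(\xi,x)}{|\xi|^{p(x)-1}},\qquad
\theta(\ma,B)(x):=\sup_{\xi\ne0}\Big|\ma^\circ(\xi,x)-\fint_B\ma^\circ(\xi,z)\,dz\Big| .
\]

\begin{definition}\label{def-vanishing}
For $0<\delta\le\frac18$ and $0<R<1$, the triple $(p(\cdot),\ma,\Omega)$ is called
\emph{$(\delta,R)$-vanishing} when the following hold for all $0<r\le R$.
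\begin{enumerate}[\rm(i)]
\item A modulus of continuity $\omega$ of $p(\cdot)$ satisfies $\omega(r)\log\frac1r\le\delta$.
\item $\fint_B\theta(\ma,B)\,dx\le\delta$ for each ball $B$ of radius $r$.
\item For each $x_0\in\partial\Omega$ there is a unit vector $e$ with
\[
B_r(x_0)\cap\{(x-x_0)\cdot e>\delta r\}\subset B_r(x_0)\cap\Omega
\subset\{(x-x_0)\cdot e>-\delta r\}.
\]
\end{enumerate}
\end{definition}

With $f_\pm:=\max\{\pm f,0\}$, the data enter our estimate only through the measure
\[
\nu:=|\mu|+\big((\Psi_1)_-+(\Psi_2)_+\big)\,dx .
\]

\begin{theorem}\label{main}
Assume \eqref{obstacles}--\eqref{growth} and let $0<q<\infty$. There is
$\delta=\delta(\data,q)>0$ with the following property. If $(p(\cdot),\ma,\Omega)$ is
$(\delta,R)$-vanishing, then every limit of approximating solutions satisfies
\begin{equation}\label{main-est}
\int_\Omega|Du|^q\,dx\le c\int_\Omega\M_1(\nu)^{\frac q{p(x)-1}}\,dx
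+c\big(1+\nu(\Omega)\big)^{\frac{2q}{p^--1}},
\end{equation}
where $c=c(\data,q,R,|\Omega|)$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.5]{BCP}}]\label{cor}
In the setting of Theorem~\ref{main}, let $0<\alpha<1$ and let
$V\ge|\mu|(\Omega)+\|\Psi_1\|_{L^1(\Omega)}+\|\Psi_2\|_{L^1(\Omega)}$. Then, with
$c=c(\data,q,R,|\Omega|)$,
\begin{align*}
\int_\Omega|Du|^q\,dx&\le c\Big(V+V^{\frac1{(p^--1)(1-\alpha)}}\Big)^{(n+1)q}
+c\int_\Omega\M_1(\mu)^{\frac q{p(x)-1}}\,dx\\
&\qquad+c\sum_{l=1}^2\int_\Omega\M_1(\Psi_l)^{\frac q{p(x)-1}}\,dx+c .
\end{align*}
\end{corollary}

\begin{remark}
\begin{enumerate}[\rm(i)]
\item The quantity $V$ of \cite{BCP} is the lower bound above plus
$\|\ddiv\ma(Dg,\cdot)\|_{L^1}+\|Dg\|_{L^1}$. So Corollary~\ref{cor} contains their theorem
in full. The hypotheses $p^-\le n$ and $\ddiv\ma(Dg,\cdot)\in L^1(\Omega)$ are not needed.
\item Our $\delta$ is obtained by compactness and is not explicit. We do not revisit two
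separate results of \cite{BCP}: the existence of solutions, and the variant for
$p^-\ge2$ in \cite[Remark 1.6]{BCP}.
\end{enumerate}
\end{remark}

For equations, estimates in terms of $\M_1$ are due to Mingione \cite{Min} and, on
Reifenberg flat domains, to Phuc \cite{Phuc}. Variable exponents were treated by Byun, Ok
and Park \cite{BOP} and by Bui and Duong \cite{BD}. The proof in \cite{BCP} passes through
five reference problems. From \cite{BOP,BOR} it imports a Gehring type higher
integrability theorem up to the boundary, a freezing estimate built on that theorem, a
boundary approximation lemma, and level set estimates for the Hardy--Littlewood maximal
function.

The first two reference problems can be removed by the Lewy--Stampacchia inequality
\cite{LS}, which is known for variable exponents \cite{RSU} and for two obstacles
\cite{RT}. This alone would leave the theory for equations untouched, and our main
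simplification lies there. We make one comparison, with the homogeneous equation, and then
let the exponent, the coefficients and the boundary converge together
(Lemma~\ref{compactness}). The gradients need to converge only in $L^1$. This follows from
an energy bound and from monotonicity against \emph{smooth} functions \emph{away from the
boundary}, so higher integrability plays no part. The only regularity theorem we quote is
the classical Lipschitz bound for $\ddiv\mb(Dv)=0$ in a ball or a half ball, on which the
earlier proofs also rest.

The individual tools are not new. The test function in Lemma~\ref{L1} is of
Boccardo--Gallou\"et type \cite{BG}, and estimates like those of Lemmas~\ref{L1}
and~\ref{energy} appear for variable exponents in \cite{BoH,BaH}. Compactness arguments are
familiar in this subject, see \cite{CP,BW}, and see \cite{Tei} for compactness with respect
to a constant exponent. The monotonicity argument is in the manner of Minty and
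Leray--Lions \cite{LL}. The covering is the exit time argument of Acerbi and Mingione
\cite{AM07}, and the use of condition (i) of Definition~\ref{def-vanishing} goes back to
\cite{AM05}.

Section~\ref{prelim} collects the standard facts that we use. Section~\ref{reduction}
removes the obstacles, and Section~\ref{comparison} contains the comparison at unit scale.
Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{proof}.

\section{Preliminaries}\label{prelim}

We write $B_r=B_r(0)$. Constants $c$ may change from line to line and depend only on
$\data$ unless we say otherwise.

Let $U$ be a bounded open set and let $p(\cdot)$ be log-H\"older continuous, as it is under
Definition~\ref{def-vanishing}(i). We use the basic properties of $\wwz(U)$, the closure of
$C_c^\infty(U)$ in $\ww(U)$; see \cite{DHHR}. It is reflexive, Poincar\'e's inequality holds
in it, and it contains the compactly supported elements of $\ww(U)$. Put
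\[
X(U):=\wwz(U)\cap L^\infty(U).
\]
By truncating smooth approximations, we see that each $\phi\in X(U)$ is the limit, in
$\ww(U)$ and a.e., of uniformly bounded Lipschitz functions with compact support in $U$.
For $u\in\ww(U)$ we measure the size of $\ddiv\ma(Du,x)$ by
\[
\mass(u;U):=\sup\Big\{\int_U\ma(Du,x)\cdot D\phi\,dx:\ \phi\in X(U),\ |\phi|\le1\Big\}.
\]

Integration of \eqref{growth} along segments gives the usual inequality
\begin{equation}\label{mono}
\E(\xi,\zeta,x):=\big(\ma(\xi,x)-\ma(\zeta,x)\big)\cdot(\xi-\zeta)
\ge c^{-1}(|\xi|+|\zeta|)^{p(x)-2}|\xi-\zeta|^2 .
\end{equation}
By the Browder--Minty theorem, each $u\in\ww(U)$ therefore has a unique
\emph{$\ma$-harmonic replacement} in $U$, that is, a weak solution $w\in u+\wwz(U)$ of
$\ddiv\ma(Dw,x)=0$. The following form of \eqref{mono} lets us treat $p(x)<2$ and
$p(x)\ge2$ together.

\begin{lemma}\label{pointwise}
For $0<\tau\le1$ there is $c_\tau=c(\data,\tau)$ such that
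\[
|\xi-\zeta|\le\tau(1+|\xi|)+c_\tau\,\E(\xi,\zeta,x)^{1/p^-}
\quad\text{for all }\xi,\zeta\in\R^n\text{ and a.e. }x.
\]
\end{lemma}

\begin{proof}
We may suppose that $d:=|\xi-\zeta|>\tau(1+|\xi|)$. Then $d>\tau$ and
$d\le|\xi|+|\zeta|\le3d/\tau$. Hence \eqref{mono} gives
$c\,\E\ge\tau d^{p(x)}\ge\tau^{1+p^+}d^{p^-}$.
\end{proof}

For $1<t\le p^+$ and compactly supported $f\in W^{1,t}(\R^n)$ we have the
Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int|f|^\ell\,dx\le c(n,p^+)\Big(\int|f|\,dx\Big)^{t/n}\int|Df|^t\,dx,
\qquad \ell:=\frac{n+1}{n}\,t .
\end{equation}
It follows from H\"older's inequality and the $W^{1,1}$ Sobolev inequality for
$|f|^{\ell-1/n}$.

Condition (iii) of Definition~\ref{def-vanishing} implies
\begin{equation}\label{density}
|B_r(y)|\le c(n)\,|\Omega\cap B_r(y)|\qquad(y\in\Omega,\ 0<r\le R).
\end{equation}
Indeed, either $B_{r/2}(y)\subset\Omega$, or $B_r(y)$ contains a ball of radius $r/2$ centered
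on $\partial\Omega$.

Finally we state the Lipschitz estimate. For $p_0\in[p^-,p^+]$, $\Lambda\ge1$ and
$0\le\kappa\le1$, consider continuous fields $\mb:\R^n\to\R^n$ with $\mb(0)=0$ and
\begin{equation}\label{b-growth}
|D\mb(\xi)|\le\Lambda(\kappa+|\xi|)^{p_0-2},\qquad
D\mb(\xi)\zeta\cdot\zeta\ge\Lambda^{-1}(\kappa+|\xi|)^{p_0-2}|\zeta|^2 .
\end{equation}

\begin{lemma}[\cite{DiB,Tol,Lie88,Lie91}]\label{lipschitz}
Let $\mb\in C^1(\R^n;\R^n)$ satisfy \eqref{b-growth} with $\kappa>0$. Let $H$ be $\R^n$ or an
open half space with $0\in\partial H$. If $v\in W^{1,p_0}(B_2)$ vanishes a.e. outside $H$ and
$\ddiv\mb(Dv)=0$ weakly in $B_2\cap H$, then
\[
\|Dv\|_{L^\infty(B_1)}\le c(n,\Lambda,p^-,p^+)\big(1+\|v\|_{W^{1,p_0}(B_2)}\big).
\]
\end{lemma}

\begin{remark}\label{rem-lipschitz}
The conclusion persists if $\mb$ is only locally Lipschitz in $\R^n\setminus\{0\}$ and
\eqref{b-growth} holds a.e. with $\kappa=0$. This is the usual regularization. Mollify $\mb$
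at scale $\kappa$ and subtract the value at the origin. The resulting field $\mb_\kappa$
satisfies \eqref{b-growth} with a constant independent of $\kappa$. The solutions
$v_\kappa\in v+W_0^{1,p_0}(B_2\cap H)$ of $\ddiv\mb_\kappa(Dv_\kappa)=0$ obey
$\|v_\kappa\|_{W^{1,p_0}}\le c(1+\|v\|_{W^{1,p_0}})$. Since $\mb_\kappa(Dv)\to\mb(Dv)$ in
$L^{p_0'}$ as $\kappa\to0$,
\begin{multline*}
\int\big(\mb_\kappa(Dv_\kappa)-\mb_\kappa(Dv)\big)\cdot(Dv_\kappa-Dv)\,dx\\
=\int\big(\mb(Dv)-\mb_\kappa(Dv)\big)\cdot(Dv_\kappa-Dv)\,dx\longrightarrow0 .
\end{multline*}
Thus $Dv_\kappa\to Dv$ in measure, and the bound for $Dv_\kappa$ passes to $Dv$.
\end{remark}

\section{Removal of the obstacles}\label{reduction}

The obstacles are used only in the next lemma. It is a consequence of the
Lewy--Stampacchia inequality, of which we include a direct proof.

\begin{lemma}\label{LS}
The functions $u_i$ of Definition~\ref{def-sol} satisfy
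\[
\limsup_{i\to\infty}\mass(u_i;U)\le\nu(\overline U)\quad\text{for every open }U\subset\Omega .
\]
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be Lipschitz with compact support in $\Omega$. For $\tau>0$ set
$\phi_\tau:=\min\{\phi,(u_i-\psi_1)/\tau\}\in X(\Omega)$. Then
$u_i-\tau\phi_\tau\in\mathcal A$. We use it in \eqref{vi} and subtract the identity
$\int\ma(D\psi_1,x)\cdot D\phi_\tau\,dx=-\int\Psi_1\phi_\tau\,dx$. With
$Z:=\ma(Du_i,x)-\ma(D\psi_1,x)$, this gives
\[
\int_\Omega Z\cdot D\phi_\tau\,dx\le\int_\Omega(\mu_i+\Psi_1)\phi_\tau\,dx
\le\int_\Omega(\mu_i+\Psi_1)_+\,\phi\,dx .
\]
On $\{\tau\phi>u_i-\psi_1\}$ we have $Z\cdot D\phi_\tau\ge0$ by \eqref{mono}. So the left side
is at least the integral of $Z\cdot D\phi$ over $\{\tau\phi\le u_i-\psi_1\}$. As $\tau\to0$
this integral tends to $\int_\Omega Z\cdot D\phi\,dx$, because $Z=0$ a.e. on
$\{u_i=\psi_1\}$. We have proved the second of the inequalities
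\[
\int_\Omega\min\{\mu_i,-\Psi_2\}\,\phi\,dx\le\int_\Omega\ma(Du_i,x)\cdot D\phi\,dx
\le\int_\Omega\max\{\mu_i,-\Psi_1\}\,\phi\,dx .
\]
The first is the same statement for $-u_i$, which solves the problem with field
$-\ma(-\xi,x)$, datum $-\mu_i$ and lower obstacle $-\psi_2$. Splitting a test function into
its positive and negative parts and approximating, we get
\[
\int_\Omega\ma(Du_i,x)\cdot D\phi\,dx\le\int_\Omega\big(|\mu_i|+(\Psi_1)_-+(\Psi_2)_+\big)|\phi|\,dx
\]
for all $\phi\in X(\Omega)$. The lemma now follows from \eqref{mu-i}.
\end{proof}

\section{Comparison estimates}\label{comparison}

The results of this section will also be applied to rescaled problems. For this reason we
assume here only that $p(\cdot)$ is log-H\"older continuous and satisfies \eqref{p-range},
and that \eqref{growth} holds for a.e. $x$ in the set $U$ under consideration, with
$2\Lambda_1$ and $\Lambda_2/2$ in place of $\Lambda_1$ and $\Lambda_2$. No constant will depend
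on the modulus of continuity of $p(\cdot)$.

\begin{lemma}\label{L1}
Let $w$ be the $\ma$-harmonic replacement of $u\in\ww(U)$ in a bounded open set $U$. For
$0<\tau\le1$,
\[
\int_U|Du-Dw|\,dx\le2\tau\int_U(1+|Du|)\,dx+c\,\mass(u;U)^{\frac1{p^--1}},
\]
where $c$ depends only on $\data$, $\tau$ and an upper bound for $|U|$.
\end{lemma}

\begin{proof}
Write $z=u-w$, $S=\int_U|Dz|\,dx$, $\mass=\mass(u;U)$ and $\E=\E(Du,Dw,x)$. We may suppose
that $S>0$. By \eqref{p-range}, $\beta:=\frac{n(p^--1)}{n-1}>1$. The function
$\phi:=\int_0^z(S+|y|)^{-\beta}\,dy$ belongs to $X(U)$, and
$|\phi|\le S^{1-\beta}/(\beta-1)$. Since $\int_U\ma(Dw,x)\cdot D\phi\,dx=0$,
\[
\int_U\frac{\E}{(S+|z|)^\beta}\,dx=\int_U\ma(Du,x)\cdot D\phi\,dx\le c\,\mass\,S^{1-\beta}.
\]
Sobolev's inequality in $W_0^{1,1}(U)$ gives
$\int_U(S+|z|)^{\frac n{n-1}}dx\le cS^{\frac n{n-1}}$. By H\"older's inequality,
\[
\Big(\int_U\E^{1/p^-}dx\Big)^{p^-}
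\le\int_U\frac{\E}{(S+|z|)^\beta}\,dx\,\Big(\int_U(S+|z|)^{\frac n{n-1}}dx\Big)^{p^--1}
\le c\,\mass\,S .
\]
Lemma~\ref{pointwise} now yields $S\le\tau\int_U(1+|Du|)\,dx+c(\mass S)^{1/p^-}$, and Young's
inequality finishes the proof.
\end{proof}

For the rest of the section, $u\in\wwz(\Omega)$, $U=\Omega\cap B_4$, and $w$ is the
$\ma$-harmonic replacement of $u$ in $U$. Extended by zero to $B_4\setminus U$, both $u$ and
$w$ belong to $W^{1,1}(B_4)$. We consider the following geometry, where $0<\sigma\le1$ and
$e$ is a unit vector:
\begin{equation}\label{geometry}
U=B_4\qquad\text{or}\qquad B_4\cap\{x\cdot e>\sigma\}\subset U\subset\{x\cdot e>-\sigma\}.
\end{equation}
In the first case we subtract from $w$ its mean over $B_4$, which does not affect $Dw$. In
both cases we then have
\begin{equation}\label{poincare}
\int_{B_4}|w|\,dx\le c\int_{B_4}|Dw|\,dx,\qquad
\eta w\in\wwz(U)\quad\text{for all }\eta\in C_c^1(B_4).
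\end{equation}
We fix the dimensional constant $K:=|B_{25}|$, whose value is chosen to suit
Section~\ref{proof}.

\begin{lemma}\label{energy}
Assume \eqref{geometry} and $\int_{B_4}|Dw|\,dx\le2K$. Suppose that for some
$p_0\in[p^-,p^+]$,
\begin{equation}\label{ts}
t:=p_0-\tfrac1{4(n+1)}\le p(x)\le p_0+\tfrac1{4(n+1)}=:s\quad\text{in }U .
\end{equation}
Then $\int_{U\cap B_2}|Dw|^{p(x)}\,dx\le c(\data)$.
\end{lemma}

\begin{proof}
Let $\ell=\frac{n+1}nt$, so that $1<t<s<\ell$, and let $k=2(n+1)s$. Fix
$\eta\in C_c^\infty(B_4)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$. All integrals below are
over $U\cap\{\eta>0\}$. The quantity
\[
I:=\int\eta^{kt}\,(|w|/\eta)^s\,dx
\]
is finite, since $\eta w\in W_0^{1,t}(B_4)\subset L^s(B_4)$ and $kt\ge2s$. Testing the equation
with $\eta^{kt}w$ and using Young's inequality, we find
\begin{equation}\label{cacc}
\int\eta^{kt}|Dw|^{p(x)}\,dx\le c\int\eta^{kt}(|w|/\eta)^{p(x)}\,dx\le c(1+I).
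\end{equation}
Hence $\int|D(\eta^kw)|^t\,dx\le c(1+I)$. By \eqref{GN} and \eqref{poincare}, also
$\int|\eta^kw|^\ell\,dx\le c(1+I)$.

Write $s=\vartheta\ell+(1-\vartheta)$, that is, $\vartheta=\frac{s-1}{\ell-1}\in(0,1)$. Then
\[
t-\vartheta\ell=\frac{\ell}{\ell-1}\Big(\frac1{n+1}-(s-t)\Big)\ge\frac1{2(n+1)}=\frac sk ,
\]
so $\eta^{kt-s}\le\eta^{k\vartheta\ell}$. H\"older's inequality gives
\[
I\le\Big(\int|\eta^kw|^\ell\,dx\Big)^{\vartheta}\Big(\int|w|\,dx\Big)^{1-\vartheta}
\le c(1+I)^\vartheta .
\]
As $1-\vartheta$ is bounded below in terms of $\data$, we conclude that $I\le c$. The claim
follows from \eqref{cacc}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{compactness}
There is $N=N(\data)\ge1$ such that for each $\varepsilon>0$ one can find
$\sigma=\sigma(\data,\varepsilon)\in(0,1]$ with the following property. Assume
\eqref{geometry}. Assume that \eqref{growth} holds, with the constants of this section, at a
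point $x_*\in U$ for which
\begin{equation}\label{osc}
\sup_U|p-p(x_*)|+\int_U\sup_{\xi\ne0}|\ma^\circ(\xi,x)-\ma^\circ(\xi,x_*)|\,dx\le\sigma .
\end{equation}
If $\int_{B_4}|Du|\,dx\le K$ and $\mass(u;U)\le\sigma$, then
\[
\int_{B_1}(|Du|-N)_+\,dx\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Consider any sequence $p_j,\ma_j,U_j,x_j,u_j$ that satisfies the hypotheses with
$\sigma_j\to0$, and let $w_j$ be the corresponding replacements. It suffices to show that,
along a subsequence, $Du_j$ converges in $L^1(B_1)$ to a function bounded by a constant
$N(\data)$. Indeed, this rules out a sequence of counterexamples for that $N$ and any fixed
$\varepsilon$. We pass to subsequences without comment.

\emph{Step 1. The limit objects.}
We may assume that either $U_j=B_4$ for all $j$, in which case we set $H=\R^n$, or the second
case of \eqref{geometry} holds with $e_j\to e$, in which case we set $H=\{x\cdot e>0\}$. We
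may also assume that $p_j(x_j)\to p_0$, so that $\sup_{U_j}|p_j-p_0|\to0$.

By \eqref{growth} and the Arzel\`a--Ascoli theorem, $\ma_j(\cdot,x_j)\to\mb$ locally uniformly
in $\R^n$. The limit satisfies $|\mb(\xi)|\le c|\xi|^{p_0-1}$. Away from the origin the
derivatives converge locally in the weak$^*$ sense, so $\mb$ is as in
Remark~\ref{rem-lipschitz}, with $\Lambda=\Lambda(\data)$. Moreover
$|\xi|^{p_j(x)-1}\to|\xi|^{p_0-1}$ uniformly for $x\in U_j$ and bounded $\xi$. Thus
\eqref{osc} gives
\begin{equation}\label{a-to-b}
\int_{U_j}\sup_{|\xi|\le L}|\ma_j(\xi,x)-\mb(\xi)|\,dx\to0\quad\text{for every }L>0 .
\end{equation}

Letting $j\to\infty$ and then $\tau\to0$ in Lemma~\ref{L1}, we obtain
\begin{equation}\label{u-w}
\int_{B_4}|Du_j-Dw_j|\,dx\to0 .
\end{equation}
Hence Lemma~\ref{energy} applies for large $j$. With $t$ and $s$ as in \eqref{ts} we have
$(p_j-1)s'\le p_j$, and therefore
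\begin{equation}\label{bounds}
\int_{U_j\cap B_2}\big(|Dw_j|^{p_j(x)}+|\ma_j(Dw_j,x)|^{s'}\big)\,dx
+\|w_j\|_{W^{1,t}(B_2)}\le c .
\end{equation}
Since $s<\frac{n+1}nt$, Rellich's theorem provides $v$ such that $w_j\rightharpoonup v$ in
$W^{1,t}(B_2)$ and $w_j\to v$ in $L^s(B_2)$. Clearly $v=0$ a.e. in $B_2\setminus H$. For
$t\le\gamma<p_0$, lower semicontinuity and \eqref{bounds} give
$\int_{B_2}|Dv|^\gamma\,dx\le c$, with $c$ independent of $\gamma$. Letting
$\gamma\uparrow p_0$, we get
\begin{equation}\label{v-bound}
\|v\|_{W^{1,p_0}(B_2)}\le c(\data).
\end{equation}

\emph{Step 2. Convergence of the gradients.}
Fix $\eta\in C_c^\infty(B_2\cap H)$ with $0\le\eta\le1$, and fix
$\varphi\in C^\infty(\overline{B_2})$. For large $j$ the support of $\eta$ lies in $U_j$.
Testing the equation for $w_j$ with $\eta(w_j-\varphi)$ gives
\begin{align*}
\int\eta\,\E_j(Dw_j,D\varphi,x)\,dx
&=-\int(w_j-\varphi)\,\ma_j(Dw_j,x)\cdot D\eta\,dx\\
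&\qquad-\int\eta\,\ma_j(D\varphi,x)\cdot(Dw_j-D\varphi)\,dx .
\end{align*}
The functions $\eta\,\ma_j(D\varphi,\cdot)$ are uniformly bounded. By \eqref{a-to-b} they
converge to $\eta\,\mb(D\varphi)$ in $L^1$, and hence in $L^{t'}$. In view of
\eqref{bounds}, the upper limit of the right side is at most
\[
d(\varphi):=c\|D\eta\|_{L^\infty}\|v-\varphi\|_{L^s(B_2)}
+c\int_{B_2}|D\varphi|^{p_0-1}|Dv-D\varphi|\,dx .
\]
Lemma~\ref{pointwise} and H\"older's inequality now show that
\[
\limsup_{j\to\infty}\int\eta\,|Dw_j-Dv|\,dx
\le c\tau+c_\tau\,d(\varphi)^{1/p^-}+\int_{B_2}|D\varphi-Dv|\,dx .
\]
By \eqref{v-bound} we may let $\varphi\to v$ in $W^{1,p_0}(B_2)$, which embeds in $L^s(B_2)$.
Then $d(\varphi)\to0$. Next we let $\tau\to0$. It follows that $Dw_j\to Dv$ in
$L^1_{\mathrm{loc}}(B_2\cap H)$. On each compact subset of $B_2\setminus\overline H$ both
gradients vanish for large $j$. Since $Dw_j$ is bounded in $L^t(B_2)$ with $t>1$, we
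conclude that $Dw_j\to Dv$ in $L^1(B_2)$. By \eqref{u-w}, also $Du_j\to Dv$ in $L^1(B_2)$.

\emph{Step 3. The limit equation.}
By Step 2 and \eqref{a-to-b}, $\ma_j(Dw_j,\cdot)\to\mb(Dv)$ in measure on compact subsets of
$B_2\cap H$. By \eqref{bounds} the convergence holds in $L^1$ on such sets. Hence
$\ddiv\mb(Dv)=0$ in $B_2\cap H$. Lemma~\ref{lipschitz}, Remark~\ref{rem-lipschitz} and
\eqref{v-bound} give $|Dv|\le N(\data)$ a.e. in $B_1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $u$ and $u_i$ be as in Definition~\ref{def-sol}, let $N$ be the constant of
Lemma~\ref{compactness}, and let $(p(\cdot),\ma,\Omega)$ be $(\delta,R)$-vanishing with
$\delta\le\frac1{6n}$. Extending $Du$ by zero, we set
\begin{gather*}
F:=|Du|,\qquad G:=\M_1(\nu)^{\frac1{p(\cdot)-1}},\\
A:=1+\int_\Omega F\,dx,\qquad \Phi(\lambda):=\int_\Omega(F-\lambda)_+\,dx .
\end{gather*}
The $\ma$-harmonic replacement of $u_i$ in $\Omega$ is zero. So Lemma~\ref{L1} with
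$\tau=\frac14$ and Lemma~\ref{LS} give, as $i\to\infty$,
\begin{equation}\label{global}
A\le c(\data,|\Omega|)\big(1+\nu(\Omega)\big)^{\frac1{p^--1}} .
\end{equation}

\subsection{Rescaling}
We work with radii $r$ and levels $\lambda$ such that
\begin{equation}\label{scales}
50r\le R,\qquad 3\le\lambda\le(50r)^{-3n}.
\end{equation}
For these, and for $y\in\Omega$, Definition~\ref{def-vanishing}(i) implies
\begin{equation}\label{log}
|p(x)-p(x')|\log\lambda\le3n\delta\le\tfrac12\qquad(x,x'\in\Omega\cap B_{25r}(y)).
\end{equation}
In particular $\lambda^{p(x)-p(x')}$ lies in $[\frac12,2]$ and differs from $1$ by at most
$6n\delta$.

\begin{lemma}\label{local}
Given $\varepsilon>0$, one can choose $\delta=\delta(\data,\varepsilon)$ so that the following
holds. If $y\in\Omega$, if $r$ and $\lambda$ satisfy \eqref{scales}, and if
\begin{equation}\label{good}
\fint_{B_{24r}(y)}F\,dx\le\lambda,\qquad \nu(B_{24r}(y))\le\delta\lambda^{p(y)-1}r^{n-1},
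\end{equation}
then $\int_{B_r(y)}(F-N\lambda)_+\,dx\le\varepsilon\lambda r^n$.
\end{lemma}

\begin{proof}
If $B_{4r}(y)\subset\Omega$, let $x_0=y$ and $\rho=r$. Otherwise pick
$x_0\in\partial\Omega\cap B_{4r}(y)$ and let $\rho=5r$. In both cases
$B_r(y)\subset B_\rho(x_0)$ and $\overline{B_{4\rho}(x_0)}\subset B_{24r}(y)$. With
$Tx:=x_0+\rho x$, define $U=B_4\cap T^{-1}\Omega$, $\tilde p=p\circ T$ and
\[
\tilde u_i(x)=\frac{u_i(Tx)}{\lambda\rho},\qquad
\tilde\ma(\xi,x)=\lambda^{1-p(y)}\ma(\lambda\xi,Tx).
\]
We verify the hypotheses of Lemma~\ref{compactness}.

By \eqref{log}, $\tilde\ma$ satisfies \eqref{growth} on $U$ with exponent $\tilde p$ and
constants $2\Lambda_1$, $\Lambda_2/2$. By Definition~\ref{def-vanishing}(iii),
\eqref{geometry} holds for every $\sigma\in[4\delta,1]$. In particular $|U|\ge|B_1|$.

The function $\Theta:=\theta(\ma,B_{4\rho}(x_0))\circ T$ has mean at most $\delta$ over $B_4$.
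Hence there is $x_*\in U$ at which \eqref{growth} holds and $\Theta(x_*)\le4^n\delta$. We have
$\tilde\ma^\circ(\xi,x)=\lambda^{\tilde p(x)-p(y)}\ma^\circ(\lambda\xi,Tx)$ and
$|\ma^\circ|\le\Lambda_1$. Consequently
\[
\sup_{\xi\neq0}|\tilde\ma^\circ(\xi,x)-\tilde\ma^\circ(\xi,x_*)|
\le\Theta(x)+\Theta(x_*)+12n\Lambda_1\delta\quad\text{a.e. in }U .
\]
Together with \eqref{log} and $\log\lambda\ge1$, this bounds the left side of \eqref{osc} by
$c\delta$.

Finally, let $\tilde\mass$ denote $\mass$ for the field $\tilde\ma$. By \eqref{good} and
Lemma~\ref{LS},
\begin{gather*}
\lim_{i\to\infty}\int_{B_4}|D\tilde u_i|\,dx
=\frac1{\lambda\rho^n}\int_{B_{4\rho}(x_0)}F\,dx\le|B_{24}|<K,\\
\limsup_{i\to\infty}\tilde\mass(\tilde u_i;U)
=\limsup_{i\to\infty}\frac{\mass(u_i;\Omega\cap B_{4\rho}(x_0))}{\lambda^{p(y)-1}\rho^{n-1}}
\le\delta .
\end{gather*}
So if $\delta$ is small in terms of $\data$ and $\varepsilon$, then Lemma~\ref{compactness}
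applies for all large $i$, with $5^{-n}\varepsilon$ in place of $\varepsilon$. Scaling back gives
$\int_{B_\rho(x_0)}(|Du_i|-N\lambda)_+\,dx\le\varepsilon\lambda r^n$, and we let $i\to\infty$.
\end{proof}

\subsection{Vitali covering}

\begin{lemma}\label{level}
Let $\varepsilon$ and $\delta$ be as in Lemma~\ref{local}. There are positive constants
$c_0=c_0(n,R)\ge3$, $c_1=c_1(n)$ and $\delta_1=\delta_1(\data,\delta)$ such that, for all
$\lambda\ge\lambda_0:=c_0A^2$,
\begin{equation}\label{decay}
\Phi(N\lambda)\le c_1\varepsilon\,\Phi(\lambda/2)+c_1\lambda\,|\{x\in\Omega:G(x)>\delta_1\lambda\}| .
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in\Omega$ be a Lebesgue point of $F$ with $F(y)>\lambda$. The mean of $F$ over
$B_\rho(y)$ is continuous in $\rho$ and tends to zero as $\rho\to\infty$. So there is a largest
radius $\rho_y$ at which it equals $\lambda$, and it is less than $\lambda$ for all larger radii.
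We have $|B_{\rho_y}|\le A/\lambda\le\lambda^{-1/2}$. If $c_0$ is large, it follows that
\[
250\rho_y\le c(n)\lambda^{-\frac1{2n}}\le\min\{R,\lambda^{-\frac1{3n}}\}.
\]
Thus $r:=5\rho_y$ satisfies \eqref{scales} and the first inequality in \eqref{good}.

By Vitali's lemma there is a countable disjoint family of balls $B=B_{\rho_y}(y)$ such that
the balls $5B=B_r(y)$ cover almost all of $\{F>\lambda\}$. Fix one of them. Since
$\lambda|B|=\int_BF\,dx$, we have $\lambda|B|\le2\int_B(F-\lambda/2)_+\,dx$. If the second
inequality in \eqref{good} holds, Lemma~\ref{local} therefore gives
\[
\int_{5B}(F-N\lambda)_+\,dx\le c(n)\,\varepsilon\int_B(F-\lambda/2)_+\,dx .
\]
Suppose that it fails. For $x\in B\cap\Omega$ we have $B_{24r}(y)\subset B_{25r}(x)$, and so, by
\eqref{log},
\[
\M_1(\nu)(x)>\frac{25\,\delta}{|B_{25}|}\lambda^{p(y)-1}\ge\frac{\delta}{K}\lambda^{p(x)-1}.
\]
Hence $G>\delta_1\lambda$ on $B\cap\Omega$, where $\delta_1:=(\delta/K)^{1/(p^--1)}$. By
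\eqref{density},
\[
\int_{5B}(F-N\lambda)_+\,dx\le5^n\lambda|B|
\le c(n)\lambda\,|\{x\in B\cap\Omega:G(x)>\delta_1\lambda\}| .
\]
Summing over the family proves \eqref{decay}.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{cor}}

Choose $\varepsilon$ so that $c_1\varepsilon(2N)^{q-1}=\frac12$. This determines
$\delta=\delta(\data,q)$. From now on $c$ may also depend on $q$, $R$ and $|\Omega|$. Put
\[
J(L):=\int_{\lambda_0/2}^L\lambda^{q-2}\Phi(\lambda)\,d\lambda .
\]
Since $\Phi\le A\le\lambda_0$, this is finite for finite $L$, and
$J(N\lambda_0)\le c\lambda_0^q$. Multiply \eqref{decay} by $N^{q-1}\lambda^{q-2}$ and integrate
over $(\lambda_0,L)$. After a change of variables we obtain
\[
J(NL)-J(N\lambda_0)\le\frac12J(L/2)+c\int_\Omega G^q\,dx .
\]
As $J(L/2)\le J(NL)$, we can absorb this term and let $L\to\infty$. The result is
$J(\infty)\le c\lambda_0^q+c\int_\Omega G^q\,dx$. Finally,
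$\lambda|\{F>2\lambda\}|\le\Phi(\lambda)$, and therefore
\begin{align*}
\int_\Omega F^q\,dx&=q2^q\int_0^\infty\lambda^{q-1}|\{F>2\lambda\}|\,d\lambda\\
&\le\lambda_0^q|\Omega|+q2^qJ(\infty)\le cA^{2q}+c\int_\Omega G^q\,dx .
\end{align*}
By \eqref{global}, this is \eqref{main-est}, and Theorem~\ref{main} is proved.

Corollary~\ref{cor} follows because $\M_1(\nu)\le\M_1(\mu)+\M_1(\Psi_1)+\M_1(\Psi_2)$,
$\nu(\Omega)\le V$ and $2\le\frac{n+1}{1-\alpha}$. \qed

\begin{thebibliography}{99}

\bibitem{AM05} E. Acerbi and G. Mingione, \emph{Gradient estimates for the
$p(x)$-Laplacean system}, J. Reine Angew. Math. \textbf{584} (2005), 117--148.

\bibitem{AM07} E. Acerbi and G. Mingione, \emph{Gradient estimates for a class of parabolic
systems}, Duke Math. J. \textbf{136} (2007), 285--320.

\bibitem{BaH} P. Baroni and J. Habermann, \emph{Elliptic interpolation estimates for
non-standard growth operators}, Ann. Acad. Sci. Fenn. Math. \textbf{39} (2014), 119--162.

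\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Nonlinear elliptic equations with right hand
side measures}, Comm. Partial Differential Equations \textbf{17} (1992), 641--655.

\bibitem{BoH} V. B\"ogelein and J. Habermann, \emph{Gradient estimates via non standard
potentials and continuity}, Ann. Acad. Sci. Fenn. Math. \textbf{35} (2010), 641--678.

\bibitem{BD} T. A. Bui and X. T. Duong, \emph{Weighted variable exponent Sobolev estimates for
elliptic equations with non-standard growth and measure data}, arXiv:1701.00952.

\bibitem{BCP} S.-S. Byun, Y. Cho and J.-T. Park, \emph{Nonlinear gradient estimates for
elliptic double obstacle problems with measure data}, arXiv:1912.04073, version dated
May 2, 2020.

\bibitem{BOP} S.-S. Byun, J. Ok and J.-T. Park, \emph{Regularity estimates for quasilinear
elliptic equations with variable growth involving measure data}, Ann. Inst. H. Poincar\'e
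Anal. Non Lin\'eaire \textbf{34} (2017), 1639--1667.

\bibitem{BOR} S.-S. Byun, J. Ok and S. Ryu, \emph{Global gradient estimates for elliptic
equations of $p(x)$-Laplacian type with BMO nonlinearity}, J. Reine Angew. Math.
\textbf{715} (2016), 1--38.

\bibitem{BW} S.-S. Byun and L. Wang, \emph{Elliptic equations with BMO coefficients in
Reifenberg domains}, Comm. Pure Appl. Math. \textbf{57} (2004), 1283--1310.

\bibitem{CP} L. A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations
in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of
degenerate elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka,
\emph{Lebesgue and Sobolev spaces with variable exponents}, Lecture Notes in Math. 2017,
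Springer, 2011.

\bibitem{LL} J. Leray and J.-L. Lions, \emph{Quelques r\'esultats de Vi\v{s}ik sur les
probl\`emes elliptiques non lin\'eaires par les m\'ethodes de Minty--Browder}, Bull. Soc. Math.
France \textbf{93} (1965), 97--107.

\bibitem{LS} H. Lewy and G. Stampacchia, \emph{On the smoothness of superharmonics which solve
a minimum problem}, J. Analyse Math. \textbf{23} (1970), 227--236.

\bibitem{Lie88} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic
equations}, Nonlinear Anal. \textbf{12} (1988), 1203--1219.

\bibitem{Lie91} G. M. Lieberman, \emph{The natural generalization of the natural conditions of
Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations
\textbf{16} (1991), 311--361.

\bibitem{Min} G. Mingione, \emph{Gradient estimates below the duality exponent}, Math. Ann.
\textbf{346} (2010), 571--627.

\bibitem{Phuc} N. C. Phuc, \emph{Nonlinear Muckenhoupt--Wheeden type bounds on Reifenberg flat
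domains, with applications to quasilinear Riccati type equations}, Adv. Math. \textbf{250}
(2014), 387--419.

\bibitem{RSU} J. F. Rodrigues, M. Sanch\'on and J. M. Urbano, \emph{The obstacle problem for
nonlinear elliptic equations with variable growth and $L^1$-data}, arXiv:0802.0378.

\bibitem{RT} J. F. Rodrigues and R. Teymurazyan, \emph{On the two obstacles problem in
Orlicz--Sobolev spaces and applications}, arXiv:1003.1740.

\bibitem{Sch} C. Scheven, \emph{Gradient potential estimates in non-linear elliptic obstacle
problems with measure data}, J. Funct. Anal. \textbf{262} (2012), 2777--2832.

\bibitem{Tei} E. V. Teixeira, \emph{Geometric regularity estimates for elliptic equations},
arXiv:1510.01267.

\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic
equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\end{thebibliography}

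\end{document}
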